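\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}\enspace}

\title{Reflected stochastic partial differential equations with fully local monotone coefficients in arbitrary convex sets}
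\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness for stochastic partial differential equations with fully local monotone coefficients, reflected in an arbitrary closed convex set. The set need not have interior points, the Gelfand triple need not be compact, and the noise may depend on the gradient of the solution. Li, Li and Zhang treated a ball, with a compact embedding and Lipschitz noise. We also show that their formulation, in which the reflection term has bounded variation in the state space, is solvable for all coefficients of our class exactly when the set has an interior point. The proof combines weighted weak limits with a stochastic regularization in time.

\medskip
\noindent\textbf{Keywords:} SPDEs with reflection, fully local monotone coefficients, convex constraints, obstacle problem, transport noise.\\
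\textbf{MSC 2020:} 60H15; 35R60; 47J20.
\end{abstract}

\section{Introduction}

We work in a Gelfand triple $V\subseteq H\subseteq V^*$. Here $H$ is a separable Hilbert space and $V$ is a reflexive Banach space, embedded continuously and densely; in particular $V$ is separable. We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_*$ for the norms of $H$, $V$, $V^*$, and $(\cdot,\cdot)$, $\la\cdot,\cdot\ra$ for the inner product and the duality. The noise $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, relative to a normal filtration on $(\Omega,\mathcal F,\P)$. The norm of the Hilbert--Schmidt class $L_2=L_2(U,H)$ is $\|\cdot\|_2$.

Fix $T>0$, $\alpha\in(1,\infty)$ and a nonempty closed convex set $K\subseteq V$, with closure $\overline K$ in $H$. The main case is $K=D\cap V$, where $D$ is closed and convex in $H$. We study
\begin{equation}\label{eq}
\begin{cases}
dX(t)=A(t,X(t))\,dt+B(t,X(t))\,dW(t)+dL(t),\\
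X(t)\in\overline K,\qquad X(0)=x\in\overline K.
\end{cases}
\end{equation}
The coefficients $A:[0,T]\times\Omega\times V\to V^*$ and $B:[0,T]\times\Omega\times V\to L_2$ are progressively measurable, and we usually omit $(t,\omega)$.

Call a process $X$ \emph{admissible} if it is adapted, $X(0)$ is deterministic, and its paths lie in $C([0,T];H)\cap L^\alpha(0,T;V)$. Under the hypotheses of Section 2, such an $X$ determines the continuous $V^*$-valued process
\begin{equation}\label{L}
L(t)=X(t)-X(0)-\int_0^tA(X)\,ds-\int_0^tB(X)\,dW.
\end{equation}
It remains to say in what sense $dL$ is normal to the constraint. The following is the notion of \cite{BZ23,LLZ26}, without their moment condition on $L$.

\begin{defn}\label{classical}
Let $K=D\cap V$. The pair $(X,L)$ is a \emph{classical solution} if $X$ is admissible and $D$-valued, $X(0)=x$, the process \eqref{L} is a.s.\ $H$-valued with finite variation $\Var_H(L)$ on $[0,T]$, and
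\[
\int_0^T(\phi-X,dL)\ge0\quad\text{a.s., for every }\phi\in C([0,T];D).
\]
\end{defn}

We shall see that this asks too much when $D$ has no interior point. Let $\Pi$ be the orthogonal projection of $H$ onto the closed linear span of $K-K$. For admissible $X$ and $v\in V$ put
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda^v_X(t)={}&|X(t)-v|^2-|X(0)-v|^2-\int_0^t\big[2\la A(X),X-v\ra+\|\Pi B(X)\|_2^2\big]ds\\
&-2\int_0^t(X-v,\Pi B(X)\,dW).
\end{aligned}
\end{equation}
Formally, It\^o's formula says that $\Lambda_X^v=2\int\la dL,X-v\ra$ for $v\in K$. The projection appears because noise orthogonal to $K-K$ is absorbed entirely by $L$.

\begin{defn}\label{solution}
The pair $(X,L)$ is a \emph{solution} of \eqref{eq} if $X$ is admissible, $X(0)=x$, $X\in K$ $dt\otimes\P$-a.e., $L$ is given by \eqref{L}, and $\Lambda^v_X$ is a.s.\ nonincreasing for every $v\in K$.
\end{defn}

Earlier work on reflection in infinite dimensions has used some special feature of the constraint. One such feature is order. It underlies the work of Nualart and Pardoux \cite{NP92} on space-time white noise, which is outside our setting, and the obstacle problems in \cite{HP89,DMZ14,STVZ23}. Another is the presence of interior points. X.~Zhang \cite{Zh07} extended the finite-dimensional theory of C\'epa \cite{Ce98} to Gelfand triples, for globally monotone coefficients and a maximal monotone operator whose domain has an interior point in $H$. R\u a\c scanu \cite{Ra96} treated Lipschitz coefficients under an interior-type condition relative to a densely embedded Banach space. These three papers allow general maximal monotone operators, which we do not consider. Weak variational formulations go back to \cite{BR97}, and additive noise in convex sets is studied in \cite{BDT12}. Stochastic differential inclusions whose domain has empty interior are considered in \cite{GPS26}, with optimization in view. The multivalued drifts in \cite{FHL25} are defined on all of $V$ and so do not describe constraints.

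For equations without reflection, the variational theory of Pardoux and of Krylov and Rozovskii \cite{KR79} was extended to locally monotone coefficients by Liu and R\"ockner \cite{LR10}. R\"ockner, Shang and Zhang \cite{RSZ24} reached fully local monotone coefficients. They assume that $V\subseteq H$ is compact, and they admit gradient-dependent noise under an additional smallness condition. Such noise is also treated, under other structural conditions, in \cite{AV24,GG26}.

The closest result to ours is that of Li, Li and Zhang \cite[Theorem 4.1]{LLZ26}, which builds on Brze\'zniak and Zhang \cite{BZ23}. It gives a unique classical solution for fully local monotone coefficients under three restrictions: $D$ is the unit ball, $V\subseteq H$ is compact, and $B$ is Lipschitz with linear growth in the norm of $H$. We remove all three.

\begin{itemize}
\item Theorem \ref{main} gives a unique solution for every closed convex $K$. It assumes only hemicontinuity, fully local monotonicity, coercivity at a point of $K$, and growth of $A$. For $K=V$ it removes compactness and the separate conditions on $B$ from the strong well-posedness theorem of \cite{RSZ24}.
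\item Theorem \ref{dich} shows that the solution is classical whenever $D$ has an interior point. For bounded $D$, the variation of $L$ then has an exponential moment. If $D$ has no interior point, there is always an additive noise for which no classical solution exists.
\end{itemize}

The argument of \cite{BZ23,LLZ26} depends on a uniform bound for the variation of the penalty term in $H$, which is not available here. We compare approximate solutions with finite-dimensional It\^o processes instead. These come from the regularization $\phi'=m(Y-\phi)$ of Lions and Brezis \cite{Li69,Br72}, to which we add a noise term. The added term pushes $\phi$ out of $K$, but only slightly, and only along finitely many directions in which $L$ has bounded variation. To avoid compactness, we multiply the approximate solutions by exponential weights of the kind used in \cite{LR10} \emph{before} passing to weak limits. The quotient of the two weak limits is a barycentre, and monotonicity shows that the variance about it is zero.

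Several other ideas are borrowed. Testing against constants, as in Definition \ref{solution}, is a stochastic form of B\'enilan's integral solutions \cite{Be72}. Bounding $L$ in the directions along which $K$ has thickness is as in \cite{Ce98,Ra96}. The variance argument is in the spirit of DiPerna's measure-valued solutions \cite{Di85}, and the coefficients are identified by Minty's device.

Section 2 lists the hypotheses. Section 3 constructs approximate solutions and test processes. Section 4 states and proves the main results, and Section 5 gives examples. Three auxiliary proofs are in the Appendix.

\medskip
\noindent\textit{Conventions.} The constant $C$ may change at each occurrence, and $\alpha'=\alpha/(\alpha-1)$. We write $\LL^p(E)$ for the progressively measurable elements of $L^p([0,T]\times\Omega;E)$. This is a closed subspace, so weak limits in it can also be tested against non-adapted processes.

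\section{Framework}

We assume that there are $c>0$, a function $f\in L^1(0,T)$ with $f\ge1$, a point $a\in K$, and constants $C_R$ for $R>0$, such that the following hold for a.e.\ $t$, all $\omega$ and all $u,v,h\in V$.

\medskip
\noindent\textbf{(H1)} (Hemicontinuity) The function $s\mapsto\la A(u+sv),h\ra$ is continuous on $\R$.

\smallskip
\noindent\textbf{(H2)} (Fully local monotonicity) If $|u|,|v|\le R$, then
\[
2\la A(u)-A(v),u-v\ra+\|B(u)-B(v)\|_2^2\le C_R\big(f(t)+\|u\|^\alpha+\|v\|^\alpha\big)|u-v|^2.
\]
\textbf{(H3)} (Coercivity) $\;2\la A(u),u-a\ra+\|B(u)\|_2^2\le f(t)(1+|u|^2)-c\|u\|^\alpha$.

\smallskip
\noindent\textbf{(H4)} (Growth) If $|u|\le R$, then $\|A(u)\|_*^{\alpha'}\le C_R(f(t)+\|u\|^\alpha)$.

\medskip
If $0\in K$, these follow from (H1)--(H4) of \cite{LLZ26}, with $a=0$. Hypothesis (H5) of that paper has no counterpart. From (H2)--(H4) we get, for $|u|,|v|\le R$,
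\begin{align}
\|B(u)\|_2^2&\le C(R)(f+\|u\|^\alpha),\label{Bgrowth}\\
\|B(u)-B(v)\|_2^2&\le C_R(f+\|u\|^\alpha+\|v\|^\alpha)|u-v|^2+2\|A(u)-A(v)\|_*\|u-v\|.\label{Bcont}
\end{align}
Consequently, if $u_j\to u$ in $\LL^\alpha(V)$ and $|u_j|\le R$, then $B(u_j)\to B(u)$ in $\LL^2(L_2)$.

\begin{rem}\label{anchor}
If $K$ is bounded in $H$, it is enough that (H3) hold with some $a_0\in V$, for instance $a_0=0$. Indeed, take any $a\in K$. By (H4) and Young's inequality, (H3) holds at $a$ with new $c$ and $f$, up to an extra term $G(|u-a|)$ with $G$ nondecreasing. Subtract from $A(u)$ the monotone term $k(|u-a|)(u-a)$, where $k$ is continuous, nondecreasing, zero on $[0,\operatorname{diam}_HK]$, and grows fast enough. Then (H1)--(H4) hold, and $A$ is unchanged on $K$.

For unbounded $K$ the condition $a\in K$ cannot be dropped. Take $V=H=\R^2$, $B=0$ and $A(u)=u_1^2(u_2,-u_1)$. Then (H1)--(H4) hold with $\alpha=2$ and $a=0$. Yet the path reflected in $\{u_2\ge1\}$ and started at $(1,1)$ is $((1-t)^{-1},1)$, which explodes.
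\end{rem}

\section{Solutions to an approximated problem and test processes}

The hypotheses are preserved by translation and by replacing $B$ with $\Pi B$. Moreover, the conditions on $X$ in Definition \ref{solution} involve $B$ only through $\Pi B$. In this section and in the proof of Theorem \ref{main} we therefore assume
\[
a=0\in K,\qquad B=\Pi B.
\]
Expanding the squares in \eqref{Lambda} then gives
\begin{equation}\label{affine}
\Lambda_X^v=\Lambda_X^0-2\la L,v\ra.
\end{equation}
We take this as the version of $\Lambda^v_X$. For each $\omega$, the set of $v$ for which $\Lambda_X^v$ is nonincreasing is then closed and convex in $V$.

Fix a sequence $v_0=0,v_1,v_2,\dots$ in $K$ which is dense for the norm of $V$. Let $F_k=\operatorname{span}\{v_0,\dots,v_k\}$, and let $P_k$ be the orthogonal projection of $H$ onto $F_k$, extended to $V^*$ by duality. Then $P_k\to\Pi$ strongly on $H$.

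\begin{defn}\label{approx}
A sequence $(X_n)$ of admissible processes is an \emph{approximating sequence for $x$} if
\begin{itemize}
\item[(i)] $X_n(0)\to x$ in $H$;
\item[(ii)] $\Lambda_{X_n}^{v_l}$ is a.s.\ nonincreasing for $0\le l\le n$;
\item[(iii)] $\E\int_0^T\psi(X_n)\,dt\to0$ for some continuous convex $\psi:V\to[0,\infty)$ with $\{\psi=0\}=K$.
\end{itemize}
\end{defn}

Subsequences of approximating sequences are approximating. So is any sequence of solutions whose initial values tend to $x$. The following estimates are proved in the Appendix.

\begin{lem}\label{apriori}
Let $X$ be admissible with $\Lambda^0_X$ nonincreasing, and let $\tau\le T$ be a stopping time. With $C$ depending only on $c$ and $\|f\|_{L^1}$,
\begin{equation}\label{ap1}
\E|X(\tau)|^2+\E\int_0^T\|X\|^\alpha dt+\E|\Lambda_X^0(T)|\le C(1+|X(0)|^2).
\end{equation}
In particular, $\P(\sup_t|X(t)|\ge R)\le C(1+|X(0)|^2)R^{-2}$. If $|X|\le R$ on $[0,\tau]$, then
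\begin{equation}\label{ap2}
\E\Big(\int_0^\tau\|X\|^\alpha dt\Big)^2\le C(R),\qquad \E|\Lambda_X^v(\tau)|\le C(R)(1+\|v\|^2)\quad(v\in V).
\end{equation}
\end{lem}

\begin{prop}\label{exist}
Every $x\in\overline K$ has an approximating sequence.
\end{prop}

\begin{proof}
Let $\pi_n$ be the nearest point map, in $H$, onto $K_n=\operatorname{conv}\{v_0,\dots,v_n\}$. Choose $\nu_n>0$ with $n\|h\|^2\le\nu_n|h|^2$ on $F_n$. As shown in the Appendix, the equation
\begin{equation}\label{gal}
dX_n=\big[P_nA(X_n)-\nu_n(X_n-\pi_nX_n)\big]dt+P_nB(X_n)\,dW,\qquad X_n(0)=P_nx,
\end{equation}
has a global solution in $F_n$. For $v\in K_n$, It\^o's formula gives
\[
d\Lambda_{X_n}^v=-\big[2\nu_n(X_n-\pi_nX_n,X_n-v)+\|(I-P_n)B(X_n)\|_2^2\big]dt\le-2\nu_n|X_n-\pi_nX_n|^2dt.
\]
This proves (ii). With \eqref{ap1} it also gives $\E\int_0^T\|X_n-\pi_nX_n\|^2dt\le C/n$, so (iii) holds with $\psi=\dist_V(\cdot,K)$. Finally, $P_nx\to\Pi x=x$.
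\end{proof}

\begin{defn}
A \emph{test process of order $k$} is a process $\phi=\sum_{l=0}^k\lambda_lv_l$ with the following properties. The $\lambda_l$ are bounded, continuous and adapted, $\sum_l\lambda_l=1$, and $\phi(0)$ is deterministic. Moreover $d\phi=g\,dt+Z\,dW$, where $g$ and $Z$ are bounded progressive processes with values in $F_k$ and $L_2(U,F_k)$. The \emph{defect} of $\phi$, in this representation, is
\[
\df(\phi)=\sum_{l=0}^k(1+\|v_l\|^2)\operatorname*{ess\,sup}_{\omega}\sup_t\lambda_l^-(t).
\]
\end{defn}

\begin{lem}\label{chain}
Let $X$ be admissible with $\Lambda_X^{v_l}$ nonincreasing for $l\le k$, and let $\phi$ be a test process of order $k$. Then
\begin{equation}\label{ch1}
\begin{aligned}
d|X-\phi|^2={}&\big[2\la A(X)-g,X-\phi\ra+\|B(X)-Z\|_2^2\big]dt\\
&+2(X-\phi,(B(X)-Z)\,dW)+\sum_l\lambda_l\,d\Lambda_X^{v_l}.
\end{aligned}
\end{equation}
If $|X|\le R$ on $[0,\tau]$ and $\zeta$ is a process with values in $[0,1]$, then
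\begin{equation}\label{ch2}
\E\int_0^\tau\zeta\sum_l\lambda_l\,d\Lambda_X^{v_l}\le C(R)\df(\phi).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Lambda}, $|X|^2$ is a continuous semimartingale, with
\[
d|X|^2=\big[2\la A(X),X\ra+\|B(X)\|_2^2\big]dt+2(X,B(X)\,dW)+d\Lambda^0_X.
\]
By \eqref{affine}, each $\la L,v_l\ra$ with $l\le k$ has bounded variation. So $P_kX$ is a continuous semimartingale, and the product rule in $F_k$ gives
\[
d(X,\phi)=\big[\la A(X),\phi\ra+(X,g)+(B(X),Z)_{L_2}\big]dt+(\phi,B(X)\,dW)+(X,Z\,dW)+\sum_l\lambda_l\,d\la L,v_l\ra.
\]
Combine these with It\^o's formula for $|\phi|^2$. Since $d\Lambda_X^0-2\sum_l\lambda_l\,d\la L,v_l\ra=\sum_l\lambda_l\,d\Lambda_X^{v_l}$, we obtain \eqref{ch1}. Finally, $\lambda_l\,d\Lambda_X^{v_l}\le\lambda_l^-\,d(-\Lambda_X^{v_l})$, so \eqref{ch2} follows from \eqref{ap2}.
\end{proof}

The next lemma is the only place where the geometry of $K$ matters. Note that $Y$ and $Z$ in it are unrelated to each other.

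\begin{lem}\label{reg}
Let $x\in\overline K$, and let $Y\in\LL^\alpha(V)$ be $K$-valued, with $|x|\le R$ and $|Y|\le R$. Let $Z\in\LL^2(L_2)$ satisfy $Z=\Pi Z$. There are test processes $\phi_j$, with $d\phi_j=g_j\,dt+Z_j\,dW$ and $|\phi_j|\le R+2$, such that
\[
\phi_j(0)\to x\text{ in }H,\qquad\phi_j\to Y\text{ in }\LL^\alpha(V),\qquad Z_j\to Z\text{ in }\LL^2(L_2),
\]
\[
\df(\phi_j)\to0,\qquad\E\int_0^T(g_j,Y-\phi_j)^-\,dt\to0.
\]
\end{lem}

\begin{proof}
Fix $\varepsilon\in(0,1)$. We make three choices, in order.

First choose $k_0$ so large that some $y\in\{v_0,\dots,v_{k_0}\}$ satisfies $|y-x|<\varepsilon$, and that $Z'=\one_{\{\|Z\|_2\le k_0\}}P_{k_0}Z$ is within $\varepsilon$ of $Z$ in $\LL^2(L_2)$. Since $v_0=0$, there are linear functionals $\mu_0,\dots,\mu_{k_0}$ on $F_{k_0}$ with $h=\sum_l\mu_l(h)v_l$ and $\sum_l\mu_l(h)=0$. Choose $\delta\in(0,1)$ such that, for $h\in F_{k_0}$ with $|h|\le\delta$,
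\begin{equation}\label{small}
\|h\|\le\varepsilon,\qquad (1+\|v_l\|^2)\,|\mu_l(h)|\le\varepsilon/(k_0+1)\quad(l\le k_0).
\end{equation}

Next let $M=\int_0^\cdot Z'dW$. For $m\ge1$ put
\[
O_m(t)=\int_0^te^{-m(t-s)}Z'\,dW=M(t)-m\int_0^te^{-m(t-s)}M(s)\,ds.
\]
Since $M$ is continuous and $M(0)=0$, we have $O_m\to0$ uniformly on $[0,T]$, a.s. Hence $\sigma_m=\inf\{t:|O_m(t)|\ge\delta\}\wedge T$ equals $T$ for large $m$, a.s. Fix $m$ so large that $Z''=Z'\one_{[0,\sigma_m]}$ is within $\varepsilon$ of $Z'$ in $\LL^2(L_2)$, and that
\[
e^{-mt}y+m\int_0^te^{-m(t-s)}Y(s)\,ds
\]
is within $\varepsilon$ of $Y$ in $\LL^\alpha(V)$. The process $N(t)=\int_0^te^{-m(t-s)}Z''dW$ equals $O_m$ up to time $\sigma_m$ and decays afterwards. So $|N|\le\delta$.

Finally, by density, choose $k\ge k_0$ and a progressive process $Y'$ with values in $\{v_0,\dots,v_k\}$ such that $|Y'|\le R+1$ and $\|Y'-Y\|_{\LL^\alpha(V)}<\varepsilon/m$. Define
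\[
\phi(t)=e^{-mt}y+m\int_0^te^{-m(t-s)}Y'(s)\,ds+N(t).
\]
Then $d\phi=g\,dt+Z''dW$ with $g=m(Y'-\phi)$. The first two terms of $\phi$ form a convex combination of $v_0,\dots,v_k$ with continuous adapted coefficients. Writing $N=\sum_l\mu_l(N)v_l$ and using \eqref{small}, we see that $\phi$ is a test process with $\df(\phi)\le\varepsilon$. Also $|\phi|\le R+2$ and $\|\phi-Y\|_{\LL^\alpha(V)}\le C\varepsilon$. Lastly,
\[
(g,Y-\phi)=m|Y-\phi|^2+m(Y'-Y,Y-\phi)\ge-(2R+2)\,m|Y'-Y|,
\]
so $\E\int_0^T(g,Y-\phi)^-dt\le C(R)\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\section{Existence and uniqueness for the reflected problem}

\begin{thm}\label{main}
Let $K$ be a nonempty closed convex subset of $V$, and assume \textup{(H1)--(H4)}. For every $x\in\overline K$, equation \eqref{eq} has a unique solution $(X,L)$. It satisfies
\begin{equation}\label{est}
\sup_{t\le T}\E|X(t)|^2+\E\int_0^T\|X\|^\alpha dt\le C(1+|x|^2).
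\end{equation}
The map $x\mapsto X$ is continuous from $\overline K$ to $C([0,T];H)$, in probability.
\end{thm}

For $K=V$, identity \eqref{affine} forces $L=0$, and It\^o's formula shows that solutions are the usual variational solutions.

\begin{thm}\label{dich}
Let $D\subseteq H$ be closed and convex, with $K=D\cap V$ dense in $D$; this is automatic if $D$ has an interior point. Let $x\in D$ and assume \textup{(H1)--(H4)}.
\begin{itemize}
\item[(a)] A pair $(X,L)$ is a classical solution if and only if it is a solution and $\Var_H(L)<\infty$ a.s.
\item[(b)] If $D$ has an interior point, the solution is classical. If $D$ is also bounded, then for some $\lambda>0$,
\[
\E\exp\Big(\lambda\Var_H(L)+\lambda\int_0^T\|X\|^\alpha dt\Big)<\infty.
\]
\item[(c)] Suppose that $D$ has no interior point, and let $\beta$ be a coordinate of $W$. There is a deterministic $b\in L^2(0,T;H)$ such that the solution of $dX=A(X)\,dt+b\,d\beta+dL$ with $X(0)=x$ has $\Var_H(L)=\infty$ a.s. This equation satisfies \textup{(H1)--(H4)} and has no classical solution.
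\end{itemize}
\end{thm}

Here $\Var_H(L)=\infty$ includes the case that $L$ is not $H$-valued. Taking $D$ to be the unit ball in (b), we recover \cite[Theorem 4.1]{LLZ26}, including its moment bounds.

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
\step{1} We compare two approximating sequences.

\begin{lem}\label{compare}
If $(X_n^1)$ and $(X_n^2)$ are approximating sequences for the same $x\in\overline K$, then
\[
S_n:=\sup_{t\le T}|X_n^1(t)-X_n^2(t)|\to0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
\emph{The weights.} Fix $R>\sup_{n,i}|X_n^i(0)|$ and put $\kappa=C_{R+2}$. Define
\[
\tau_n=\inf\{t:|X_n^1(t)|\vee|X_n^2(t)|\ge R\}\wedge T,
\]
\[
e_n(t)=\exp\Big(-\kappa\int_0^t\big(f+\|X_n^1\|^\alpha+\|X_n^2\|^\alpha\big)ds\Big),\qquad w_n=e_n\one_{[0,\tau_n]}.
\]
By Lemma \ref{apriori}, $\sup_n\P(w_n(T)<\delta)$ can be made arbitrarily small by taking first $R$ large and then $\delta$ small. So it suffices to prove, for each $R$, that
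\begin{equation}\label{goal}
\E[w_n(T)S_n^2]\to0.
\end{equation}
It is enough to obtain \eqref{goal} along a subsequence of any given subsequence. By \eqref{ap1} we may therefore assume that
\[
w_n\overset{*}{\rightharpoonup}p\ \text{ in }\LL^\infty(\R),\qquad w_n(T)\overset{*}{\rightharpoonup}p_T\ \text{ in }L^\infty(\Omega),\qquad w_nX_n^i\rightharpoonup\xi^i\ \text{ in }\LL^\alpha(V).
\]
The inequalities $w_n\ge w_n(T)\ge0$ and $|w_nX_n^i|\le Rw_n$ pass to the limit. Thus $p\ge p_T\ge0$ and $|\xi^i|\le Rp$ a.e.

\emph{The barycentre.} Put $Y^i=\xi^i/p$ on $\{p>0\}$ and $Y^i=0$ elsewhere. Then $\xi^i=pY^i$ and $|Y^i|\le R$. Let $\psi$ be the function in Definition \ref{approx}(iii) for $(X^i_n)$. It is the supremum of countably many continuous affine functions $\ell$. For each of them, $w_n\ell(X_n^i)\rightharpoonup p\,\ell(Y^i)$ in $\LL^1(\R)$, while $w_n\ell(X_n^i)\le\psi(X_n^i)\to0$ in $\LL^1(\R)$. Hence $\psi(Y^i)=0$ a.e.\ on $\{p>0\}$, and so $Y^i\in K$ a.e.

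Let $\bar Y=(Y^1+Y^2)/2$. For $N>0$ define
\[
\sigma=\sigma_N=\inf\Big\{t:\int_0^t\|\bar Y\|^\alpha ds>N\Big\}\wedge T,\qquad Y=\bar Y\one_{[0,\sigma]}.
\]
Then $\sigma$ is a stopping time, $Y$ is $K$-valued, and $\int_0^T\|Y\|^\alpha dt\le N$. On $\{p_T>0\}$ we have $\|\bar Y\|\le(\|\xi^1\|+\|\xi^2\|)/p_T$. So a.s.\ on this event, $\sigma_N=T$ for large $N$. Therefore
\begin{equation}\label{tail}
\lim_{N\to\infty}\E\big[p_T\one_{\{\sigma_N<T\}}\big]=0.
\end{equation}
Fix $N$. By the definition of $Y$,
\begin{equation}\label{bary}
\one_{[0,\sigma]}\,w_n\,(X_n^1+X_n^2-2Y)\rightharpoonup0\quad\text{in }\LL^\alpha(V).
\end{equation}

\emph{The basic inequality.} Take $\phi_j$ from Lemma \ref{reg}, applied to $x$, $Y$ and $Z=B(Y)$. Set
\[
G_j=A(\phi_j)-g_j\in\LL^{\alpha'}(V^*),\qquad q(t)=\exp\Big(-t-\kappa\int_0^t\|Y\|^\alpha ds\Big),\qquad\zeta_n=qe_n.
\]
Let $n$ exceed the order of $\phi_j$, and write $X=X_n^i$. Apply \eqref{ch1}, and then (H2) to the pair $X,\phi_j$. The derivative of $e_n$ absorbs the term $\kappa(f+\|X\|^\alpha)|X-\phi_j|^2$. On $[0,\tau_n]$ we obtain
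\[
\begin{aligned}
d\big(\zeta_n|X-\phi_j|^2\big)\le{}&\zeta_n\big[-|X-Y|^2+2\la G_j,X-Y\ra+r\big]dt+\zeta_n\sum_l\lambda_l\,d\Lambda_X^{v_l}\\
&+2\zeta_n(X-\phi_j,(B(X)-Z_j)\,dW),
\end{aligned}
\]
where
\[
\begin{aligned}
r={}&\kappa\big(\|\phi_j\|^\alpha-\|Y\|^\alpha\big)|X-\phi_j|^2+\big(|X-Y|^2-|X-\phi_j|^2\big)+2\la A(\phi_j),Y-\phi_j\ra\\
&+\big(\|B(X)-Z_j\|_2^2-\|B(X)-B(\phi_j)\|_2^2\big)-2(g_j,Y-\phi_j).
\end{aligned}
\]
We claim that $\E\int_0^{\tau_n}r^+dt\to0$ as $j\to\infty$, uniformly in $n$.
\begin{itemize}
\item For the first three terms, use the bounds on $|X|$, $|Y|$ and $|\phi_j|$, the convergence $\phi_j\to Y$ in $\LL^\alpha(V)$, and (H4).
\item For the fourth, $Z_j$ and $B(\phi_j)$ both tend to $B(Y)$ in $\LL^2(L_2)$, and $B(X)\one_{[0,\tau_n]}$ is bounded in that space by \eqref{Bgrowth}.
\item The fifth is controlled by the last assertion of Lemma \ref{reg}.
\end{itemize}
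The stochastic integral stopped at $\tau_n$ is a martingale. Using \eqref{ch2}, we conclude that for every stopping time $\theta\le\tau_n\wedge\sigma$,
\begin{equation}\label{key}
\E\big[\zeta_n|X_n^i-\phi_j|^2(\theta)\big]+\E\int_0^\theta\zeta_n|X_n^i-Y|^2dt\le2\,\E\int_0^\theta\zeta_n\la G_j,X_n^i-Y\ra\,dt+\varepsilon_{n,j}.
\end{equation}
Here $\varepsilon_{n,j}\ge0$ does not depend on $\theta$ or $i$, and $\lim_j\limsup_n\varepsilon_{n,j}=0$.

\emph{Conclusion.} Take $\theta=\tau_n\wedge\sigma$ in \eqref{key} and add over $i=1,2$. The process $qG_j$ does not depend on $n$. So by \eqref{bary}, the sum of the integrals on the right tends to $0$ as $n\to\infty$. Letting $j\to\infty$ afterwards, we find that
\[
E_n^i:=\one_{[0,\sigma]}\,qw_n(X_n^i-Y)\to0\quad\text{in }\LL^2(H).
\]
The sequence $(E_n^i)$ is bounded in $\LL^\alpha(V)$, and bounded $H$-valued processes are dense in $\LL^{\alpha'}(V^*)$. Hence $\E\int_0^T|\la G_j,E_n^i\ra|\,dt\to0$ for each $j$. Return to \eqref{key} with a general $\theta$. Use $|X_n^1-X_n^2|^2\le2\sum_i|X_n^i-\phi_j|^2$, and let $n\to\infty$ and then $j\to\infty$. This gives
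\[
\sup_{\theta\le\tau_n\wedge\sigma}\E\big[\zeta_n|X_n^1-X_n^2|^2(\theta)\big]\to0.
\]
Choosing for $\theta$ the first time this process reaches a given level, capped at $\tau_n\wedge\sigma$, shows that $\sup_{t\le\tau_n\wedge\sigma}\zeta_n|X_n^1-X_n^2|^2\to0$ in probability. Since $q\ge e^{-T-\kappa N}$, it follows that $\one_{\{\sigma=T\}}w_n(T)S_n^2\to0$ in probability. We also have $w_n(T)S_n^2\le4R^2w_n(T)$. Therefore
\[
\limsup_n\E[w_n(T)S_n^2]\le4R^2\,\E\big[p_T\one_{\{\sigma_N<T\}}\big].
\]
Now \eqref{tail} gives \eqref{goal}.
\end{proof}

\step{2} Let $(X_n)$ be any approximating sequence for $x$; one exists by Proposition \ref{exist}. Applying Lemma \ref{compare} to pairs of subsequences shows that $(X_n)$ is Cauchy in probability in $C([0,T];H)$. Its limit $X$ is continuous and adapted, with $X(0)=x$. By \eqref{ap1}, $X\in\LL^\alpha(V)$ and $X_n\rightharpoonup X$ in that space. Testing with affine minorants of $\psi$, as above, gives $X\in K$ a.e.

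Pass to a subsequence that converges a.s.\ in $C([0,T];H)$. Then $\sup_n|X_n(t)|$ is continuous and adapted. For $R>\sup_n|X_n(0)|$ let
\[
\tau=\inf\{t:\sup_n|X_n(t)|\ge R\}\wedge T.
\]
Almost surely, $\tau=T$ for large $R$. By \eqref{ap2}, the Cauchy--Schwarz inequality and dominated convergence,
\begin{equation}\label{ui}
\E\int_0^\tau\big(f+\|X_n\|^\alpha+\|X\|^\alpha\big)|X_n-X|^2dt\to0.
\end{equation}
Along a further subsequence, $A(X_n)\one_{[0,\tau]}\rightharpoonup\bar A$ in $\LL^{\alpha'}(V^*)$ and $B(X_n)\one_{[0,\tau]}\rightharpoonup\bar B$ in $\LL^2(L_2)$. Clearly $\bar B=\Pi\bar B$.

\step{3} We identify $\bar A$ and $\bar B$. Take $\phi_j$ from Lemma \ref{reg}, now with $Y=X\one_{[0,\tau]}$ and $Z=\bar B$. For large $n$, Lemma \ref{chain} gives
\[
\begin{aligned}
0\le{}&|X_n(0)-\phi_j(0)|^2+C(R)\df(\phi_j)\\
&+\E\int_0^\tau\big[2\la A(X_n),X_n-\phi_j\ra+\|B(X_n)-Z_j\|_2^2-2(g_j,X_n-\phi_j)\big]dt.
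\end{aligned}
\]
In the first two terms of the integrand, replace $\phi_j$ by $X$ and $Z_j$ by $\bar B$. The error tends to $0$ as $j\to\infty$, uniformly in $n$. As $n\to\infty$, the third term converges in $L^1$ to $-2(g_j,Y-\phi_j)$. Letting $n\to\infty$ and then $j\to\infty$, we get
\begin{equation}\label{minty}
\liminf_n\E\int_0^\tau\big[2\la A(X_n),X_n-X\ra+\|B(X_n)-\bar B\|_2^2\big]dt\ge0.
\end{equation}

Let $h$ be progressive with $\|h\|\le1$, let $s\in[0,1]$, and put $u=X-sh$. The left side of (H2) for the pair $X_n,u$ equals the integrand of \eqref{minty} plus
\[
2s\la A(X_n),h\ra-2\la A(u),X_n-u\ra+2(B(X_n)-\bar B,\bar B-B(u))_{L_2}+\|\bar B-B(u)\|_2^2.
\]
On $[0,\tau]$, the right side of (H2) is at most $C(f+\|X_n\|^\alpha+\|X\|^\alpha)(|X_n-X|^2+s^2)$. By \eqref{ui} and \eqref{minty},
\[
\E\int_0^\tau\big[2s\la\bar A-A(X-sh),h\ra+\|\bar B-B(X-sh)\|_2^2\big]dt\le Cs^2.
\]
The choice $s=0$ gives $\bar B=B(X)$ on $[0,\tau]$. For $s>0$, drop the second term, divide by $s$ and let $s\downarrow0$, using (H1) and (H4). This gives $\E\int_0^\tau\la\bar A-A(X),h\ra\,dt\le0$ for every $h$. So $\bar A=A(X)$ on $[0,\tau]$.

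\step{4} We verify Definition \ref{solution}. Fix $v=v_l$, times $s<t$, and $\Gamma\in\mathcal F$. On $[0,\tau]$, (H2) gives
\[
\begin{aligned}
2\la A(X_n),X_n-v\ra+\|B(X_n)\|_2^2\le{}&2\la A(X_n),X-v\ra+2\la A(X),X_n-X\ra\\
&+2(B(X_n),B(X))_{L_2}-\|B(X)\|_2^2\\
&+C_R(f+\|X_n\|^\alpha+\|X\|^\alpha)|X_n-X|^2.
\end{aligned}
\]
By Step 3 and \eqref{ui}, the right side converges weakly in $L^1$ to $2\la A(X),X-v\ra+\|B(X)\|_2^2$.

The processes $\one_{[0,\tau]}B(X_n)^*(X_n-v)$ are bounded in $\LL^2(U)$, and $\one_{[0,\tau]}B(X_n)^*(X_n-X)\to0$ in $\LL^1(U)$. So they converge weakly to $\one_{[0,\tau]}B(X)^*(X-v)$. Their stochastic integrals over $[s,t]$ then converge weakly in $L^2(\Omega)$. The squared norms in \eqref{Lambda} converge boundedly. Hence
\[
\E\big[\one_\Gamma\big(\Lambda_X^v(t\wedge\tau)-\Lambda_X^v(s\wedge\tau)\big)\big]\le\liminf_n\E\big[\one_\Gamma\big(\Lambda_{X_n}^v(t\wedge\tau)-\Lambda_{X_n}^v(s\wedge\tau)\big)\big]\le0.
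\]
Since $\Gamma$ and $R$ are arbitrary and $\Lambda_X^v$ is continuous, $\Lambda_X^{v_l}$ is a.s.\ nonincreasing. By \eqref{affine}, the same holds for every $v\in K$. Thus $X$ gives a solution, and \eqref{est} follows from \eqref{ap1}.

\medskip
\noindent\textit{Uniqueness and continuous dependence.} Two solutions starting from $x$, regarded as constant sequences, are approximating sequences. They coincide by Lemma \ref{compare}, and $L$ is determined by $X$. Solutions starting from $x_n\to x$ also form an approximating sequence, and so converge to $X$. \qed

\medskip
The proof shows that \emph{every} approximating sequence converges to the solution. In particular, the penalization scheme of \cite{BZ23,LLZ26} converges for general convex sets.

\begin{cor}\label{pen}
Let $D\subseteq H$ be closed and convex, let $K=D\cap V$ and $x\in\overline K$, and assume \textup{(H1)--(H4)}. Let $\pi$ be the nearest point map onto $D$. The equation
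\[
dX_n=\big[A(X_n)-n(X_n-\pi X_n)\big]dt+\Pi B(X_n)\,dW,\qquad X_n(0)=x,
\]
has a unique solution, and $X_n\to X$ in probability in $C([0,T];H)$.
\end{cor}

\begin{proof}
The penalized coefficients satisfy (H1)--(H4), so Theorem \ref{main} applies with $V$ as the constraint set. For $v\in K$, It\^o's formula gives
\[
d\Lambda_{X_n}^v=-2n(X_n-\pi X_n,X_n-v)\,dt\le-2n\dist_H(X_n,D)^2dt.
\]
By \eqref{ap1}, $(X_n)$ is approximating, with $\psi=\dist_H(\cdot,D)$.
\end{proof}

For Theorem \ref{dich} we need a variant of the It\^o formula of \cite{KR79}. It is proved in the Appendix.

\begin{lem}\label{ito}
Let $X$ be adapted, with paths in $C([0,T];H)\cap L^\alpha(0,T;V)$. Suppose that
\[
X(t)=X(0)+\int_0^tG\,ds+\int_0^tZ\,dW+L(t)\quad\text{in }V^*,
\]
where $G$ and $Z$ are progressive, with paths in $L^{\alpha'}(0,T;V^*)$ and $L^2(0,T;L_2)$. Almost surely on the event $\{\Var_H(L)<\infty\}$, the path $L$ is continuous in $H$ and, for all $t$,
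\[
|X(t)|^2=|X(0)|^2+\int_0^t\big[2\la G,X\ra+\|Z\|_2^2\big]ds+2\int_0^t(X,Z\,dW)+2\int_0^t(X,dL).
\]
If $X=\Pi X$, then also $Z=\Pi Z$ $dt\otimes\P$-a.e.\ on this event.
\end{lem}

\noindent\textit{Proof of Theorem \ref{dich}.} We translate so that $a=0$, but we do not assume $B=\Pi B$.

(a) Let $X$ be admissible and $D$-valued, with $\Var_H(L)<\infty$ a.s. Lemma \ref{ito}, applied to $X-v$, gives $B(X)=\Pi B(X)$ and $\Lambda_X^v=2\int_0^\cdot(X-v,dL)$ for $v\in K$. Since $K$ is dense in $D$, Definition \ref{solution} says that, a.s.,
\begin{equation}\label{loc}
\int_s^t(v-X,dL)\ge0\qquad\text{for all }s\le t\text{ and }v\in D.
\end{equation}
Approximating $\phi$ by step functions, we see that \eqref{loc} implies the inequality of Definition \ref{classical}. Conversely, since $C([0,T];D)$ is separable, that inequality holds a.s.\ for all $\phi$ simultaneously. Take $\phi=X+\chi(v-X)$, with $\chi$ continuous and $[0,1]$-valued. Letting $\chi$ approach $\one_{[s,t]}$ gives \eqref{loc}.

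(b) Here $\Pi=I$. Let $D$ contain the closed ball of radius $r$ about some $z\in V$. For $h\in V$ with $|h|\le r$, the process $\Lambda_X^{z-h}=\Lambda_X^z+2\la L,h\ra$ is nonincreasing. Taking the supremum over $h$ gives
\[
2r|L(t)-L(s)|\le\Lambda_X^z(s)-\Lambda_X^z(t),\qquad s\le t.
\]
So $2r\Var_H(L)\le-\Lambda_X^z(T)$, and the solution is classical by (a).

Suppose that $D$ is bounded. Then (H3), (H4) and Young's inequality give
\[
2\la A(X),X-z\ra+\|B(X)\|_2^2\le Cf-\tfrac c2\|X\|^\alpha.
\]
Put $J=\int_0^T\|X\|^\alpha dt$ and $M=2\int_0^\cdot(X-z,B(X)\,dW)$. By \eqref{Lambda} and \eqref{Bgrowth},
\[
2r\Var_H(L)+\tfrac c2J\le C+M(T),\qquad[M](T)\le C(1+J).
\]
For small $\lambda>0$ it follows that
\[
\lambda\big(2r\Var_H(L)+\tfrac c4J\big)\le C+\lambda M(T)-\tfrac{\lambda^2}2[M](T).
\]
The exponential of the right side has finite expectation.

(c) Let $t_j=T(1-2^{-j})$ for $j\ge1$. We construct
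\[
b=\sum_{j\ge1}j^{-1}h_j^{-1/2}\,e_j\one_{I_j},\qquad I_j=[t_j,t_j+h_j],
\]
with $e_j\in V$, $|e_j|\le1$ and $0<h_j<t_{j+1}-t_j$. Any such $b$ has $\int_0^T|b|^2dt\le2$, and (H1)--(H4) hold with $f+|b|^2$ in place of $f$ in (H3). By Lemma \ref{apriori} and (H4), the variables $\sup_t|X(t)|$ and $\|A(X)\|_{L^{\alpha'}(0,T;V^*)}$ are bounded in probability, uniformly over all such $b$.

Suppose that $b$ has been defined before time $t_j$. By uniqueness this determines $X(t_j)$. The point $\E X(t_j)$ lies in $D$, and it is within $4^{-j}$ of a point outside $D$. Separating that point from $D$ gives a unit vector $e\in H$ such that
\[
\eta_j:=\sup_{u\in D}(u,e)-(X(t_j),e)\ge0\qquad\text{satisfies}\qquad\E\eta_j\le4^{-j}.
\]
Choose $e_j\in V$ with $|e_j|\le1$ and $(e_j,e)\ge1/2$. Choose a finitely valued $\mathcal F_{t_j}$-measurable $y_j\in V$ with $\E|y_j-X(t_j)|\le4^{-j}$. On $I_j$ put
\[
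\phi(t)=y_j+j^{-1}h_j^{-1/2}(\beta(t)-\beta(t_j))e_j,\qquad r_j=\int_{I_j}\big[f(1+|X|^2)+2\|A(X)\|_*\|\phi\|\big]dt.
\]
The law of $\sup_{I_j}\|\phi\|$ does not depend on $h_j$. By H\"older's inequality and the uniform bounds above, we can fix $h_j$ so small that $\P(r_j>4^{-j})\le2^{-j}$, whatever the later choices are. This completes the construction.

Work on the event $\{\Var_H(L)<\infty\}$. Let $\rho_j=\sup_{I_j}|X-\phi|$, and let $\mathcal V_j$ be the variation of $L$ on $I_j$. On $I_j$ we have $d(X-\phi)=A(X)\,dt+dL$. Lemma \ref{ito} and (H3) therefore give $\rho_j^2\le|y_j-X(t_j)|^2+r_j+2\rho_j\mathcal V_j$. Hence
\[
\rho_j\le|y_j-X(t_j)|+\sqrt{r_j}+2\mathcal V_j.
\]
On the other hand, let $\gamma_j=h_j^{-1/2}(\beta(t_j+h_j)-\beta(t_j))$. Since $X(t_j+h_j)\in D$, pairing $\phi-X$ with $e$ at time $t_j+h_j$ gives
\[
\rho_j\ge\frac{\gamma_j^+}{2j}-|y_j-X(t_j)|-\eta_j.
\]
The series $\sum|y_j-X(t_j)|$, $\sum\eta_j$ and $\sum\sqrt{r_j}$ converge a.s. The $\gamma_j$ are independent standard normal variables, so $\sum\gamma_j^+/j=\infty$ a.s. Thus $\sum\mathcal V_j=\infty$ a.s.\ on our event, which must therefore be null. By (a) and uniqueness, there is no classical solution. \qed

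\section{Applications}

\begin{exa}[The models of \cite{LLZ26}]
Every pair $(A,B)$ satisfying (H1)--(H4) of \cite{LLZ26} can now be reflected in any closed convex set that contains $0$ or, by Remark \ref{anchor}, is bounded in $H$. The models listed there include the 3D tamed Navier--Stokes, Cahn--Hilliard and 2D liquid crystal equations. Pointwise constraints are allowed. An example is $-1\le u\le1$ for the Cahn--Hilliard equation, which has no comparison principle.
\end{exa}

\begin{exa}[2D Navier--Stokes equations with a speed limit]
Let $\mathcal O\subseteq\R^2$ be any open set, bounded or not. Let $H$ and $V$ be the closures, in $L^2$ and $H^1$, of the smooth compactly supported solenoidal fields. With $\mathbf P$ the orthogonal projection onto $H$, consider
\[
du=\big[\nu\Delta u-(u\cdot\nabla)u\big]dt+\sum_k\big[\mathbf P(\sigma_k\cdot\nabla)u+b_k\big]d\beta_k+dL
\]
in $V^*$, with $K=\{u\in V:\|u\|_{L^\infty}\le1\}$. Assume that $b_k\in H$ with $\sum_k|b_k|^2<\infty$, and that $\sum_k(\sigma_k(y)\cdot\xi)^2\le\mu|\xi|^2$ for all $y\in\mathcal O$ and $\xi\in\R^2$, with $\mu<2\nu$. For $w=u-v$, Ladyzhenskaya's inequality bounds the left side of (H2) by
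\[
-(2\nu-\mu)|\nabla w|^2+C|w|\,|\nabla w|\,|\nabla v|\le C\|v\|^2|w|^2.
\]
Also $\|A(u)\|_*^2\le C(1+|u|^2)\|u\|^2$ and $\la A(u),u\ra=-\nu|\nabla u|^2$. So (H1)--(H4) hold with $\alpha=2$ and $a=0$, and Theorem \ref{main} applies with $\Pi=I$. Here $\overline K$ has empty interior and the noise depends on $\nabla u$. For $\mathcal O=\R^2$ the embedding is not compact either.
\end{exa}

\begin{exa}[An obstacle problem on the line]
Let $H=L^2(\R)$, $V=H^1(\R)$ and $K=\{u\in V:u\ge0\}$. Consider
\[
du=\big[u''+(F(u))'\big]dt+\mu u'\,d\beta_1+b\,d\beta_2+dL,
\]
where $\mu^2<2$, $b\in H$, and $F\in C^1(\R)$ satisfies $F(0)=0$ and $|F'(r)|\le C(1+r^2)$. The left side of (H2) is at most $C(1+\|u\|_\infty^4+\|v\|_\infty^4)|u-v|^2$. Moreover $\|u\|_\infty^4\le|u|^2\|u\|^2$ and $\int F(u)u'=0$. So (H1)--(H4) hold with $\alpha=2$ and $a=0$.

Since $K$ is a cone, \eqref{affine} reduces the monotonicity requirement in Definition \ref{solution} to two conditions. First, $\la L,v\ra$ is nondecreasing for all $v\ge0$, so $\partial_tL$ is a nonnegative measure. Second, $\Lambda_u^0$ is nonincreasing. This is the energy form of the condition that the measure acts only on $\{u=0\}$.
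\end{exa}

\section*{Appendix}

\noindent\textit{Proof of Lemma \ref{apriori}.} Let $e(t)=\exp(-\int_0^tf\,ds)$. By \eqref{Lambda} with $v=0$ and (H3),
\[
e(t)(1+|X(t)|^2)+c\int_0^te\|X\|^\alpha ds+\int_0^te\,d(-\Lambda_X^0)\le1+|X(0)|^2+2\int_0^te\,(X,B(X)\,dW).
\]
The right side is a nonnegative local martingale, hence a supermartingale. This gives \eqref{ap1}. The tail bound follows by stopping when $|X|$ reaches $R$.

Now let $|X|\le R$ on $[0,\tau]$. By \eqref{ap1}, (H4) and \eqref{Bgrowth},
\[
\E\int_0^\tau\big[\|X\|^\alpha+\|A(X)\|_*^{\alpha'}+\|B(X)\|_2^2\big]dt\le C(R).
\]
Estimating each term of \eqref{Lambda} gives the second bound in \eqref{ap2}. For the first, (H3) gives
\[
c\int_0^\tau\|X\|^\alpha dt\le C(R)+2\int_0^\tau(X,B(X)\,dW).
\]
Square this and use the It\^o isometry. \qed

\medskip
\noindent\textit{Solvability of \eqref{gal}.} We use Krylov's theorem \cite[Theorem 3.1.1]{LR15}. It gives a unique global strong solution of $dX=b(X)\,dt+\sigma(X)\,dW$ in finite dimensions, with finite-dimensional noise, under the following conditions. The coefficients are progressive, and continuous in the space variable. On each ball, $|b|+\|\sigma\|_2^2\le k(t)$ and
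\[
2(b(u)-b(v),u-v)+\|\sigma(u)-\sigma(v)\|_2^2\le k(t)|u-v|^2
\]
for some integrable $k$. Finally, $2(b(u),u)+\|\sigma(u)\|_2^2\le k_1(t)(1+|u|^2)$ everywhere, with $k_1$ integrable.

Let $b$ and $\sigma$ be the coefficients of \eqref{gal}. The inequalities follow from (H2)--(H4), \eqref{Bgrowth}, the monotonicity of $I-\pi_n$, and $\pi_n0=0$. Continuity of $\sigma$ follows from \eqref{Bcont}. For the drift, let $u_k\to u$ in $F_n$, and let $y$ be a limit point of the bounded sequence $P_nA(u_k)$. For $h\in F_n$ and $s\in(0,1]$, (H2) gives $(y-P_nA(u-sh),h)\le Cs$. By (H1), $y=P_nA(u)$.

Let $Q_l$ project $U$ onto the first $l$ vectors of an orthonormal basis. Krylov's theorem gives a solution $X^{(l)}$ with diffusion coefficient $\sigma Q_l$. For $l'>l$ and $|u|,|v|\le R$,
\[
\|\sigma(u)Q_l-\sigma(v)Q_{l'}\|_2^2\le\|\sigma(u)-\sigma(v)\|_2^2+\delta_l,\qquad\delta_l=\sup_{h\in F_n,\,|h|\le R}\|\sigma(h)(I-Q_l)\|_2^2.
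\]
By Dini's theorem and dominated convergence, $\delta_l\to0$ in $\LL^1(\R)$. Apply It\^o's formula to $e^{-\int k}|X^{(l)}-X^{(l')}|^2$, stopped when either process leaves the ball of radius $R$. By coercivity, the probability of leaving is $O(R^{-2})$, uniformly in $l$. So $(X^{(l)})$ is Cauchy in probability in $C([0,T];F_n)$. By continuity and the local bounds on the coefficients, its limit solves \eqref{gal}. \qed

\medskip
\noindent\textit{Proof of Lemma \ref{ito}.} We work on $\{\Var_H(L)<\infty\}$, and limits are in probability on this event. There $L$ has one-sided limits in $H$ and is continuous in $V^*$. So it is continuous in $H$.

We use \cite[Lemma 4.2.6]{LR15}, which applies to a process in $L^\alpha([0,T]\times\Omega;V)$. It provides nested partitions $\{t_i\}$, with mesh tending to $0$, such that $X(t_i)\in V$ a.s.\ at interior points. Moreover, the step processes equal to $X(t_i)$, respectively $X(t_{i+1})$, on $[t_i,t_{i+1})$ converge to $X$ in $L^\alpha$; the values at $0$ and $T$ are replaced by zero here. That lemma does not involve the filtration, so we may apply it under an equivalent probability for which $\int_0^T\|X\|^\alpha dt$ is integrable.

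Fix partition points $0<s<t<T$. Sums run over the subintervals of $[s,t]$, and $\Delta$ denotes an increment. Put $M=\int_0^\cdot Z\,dW$ and $J=X-M$. Let $P$ be a finite-rank orthogonal projection with range in $V$. From $\Delta J=\Delta(X-PM)-(I-P)\Delta M$ we get
\[
\sum|\Delta J|^2\le2\sum(\Delta J,\Delta(X-PM))+\sum|(I-P)\Delta M|^2.
\]
In the first sum on the right, write $\Delta J=\int_{t_i}^{t_{i+1}}G\,dr+\Delta L$. The contribution of $G$ tends to $0$ by H\"older's inequality, the choice of the partitions, and the continuity of $PM$ in $V$. The contribution of $L$ tends to $0$ because $X-PM$ is uniformly continuous in $H$. The second sum tends to $\int_s^t\|(I-P)Z\|_2^2\,dr$. Letting $P\uparrow I$ shows that $\sum|\Delta J|^2\to0$. Hence $\sum|\Delta X|^2\to\int_s^t\|Z\|_2^2\,dr$.

Now pass to the limit in
\[
|X(t)|^2-|X(s)|^2=2\sum(X(t_i),\Delta X)+\sum|\Delta X|^2.
\]
The first sum tends to $\int_s^t\la G,X\ra\,dr+\int_s^t(X,Z\,dW)+\int_s^t(X,dL)$. This proves the formula between partition points, and continuity extends it to all times. If $X=\Pi X$, then $(I-\Pi)\Delta M=-(I-\Pi)\Delta J$. So the quadratic variation $\int\|(I-\Pi)Z\|_2^2\,dr$ vanishes. \qed

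\end{document}
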